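# The Hopf problem in Schwarzschild space and for Weingarten hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Hopf's theorem is false in the Schwarzschild manifold: for every small $H>0$ there are infinitely many non-umbilic immersed spheres of constant mean curvature $H$ outside the horizon. We also show that in $\mathbb R^{n+1}$, $n\ge3$, it is false for every uniformly elliptic Weingarten equation that has a closed solution. This leads to an exact criterion for Hopf's theorem to hold for a concave homogeneous curvature function. Both constructions use S. Ma's method of following the Delaunay parameter along a profile curve.

## 1. Introduction

Hopf proved that an immersed sphere of constant mean curvature (CMC) in $\mathbb R^3$ is round. We settle the corresponding question in two settings. Hypersurfaces are smooth and carry a unit normal $\nu$. The principal curvatures $\kappa_i$ are the eigenvalues of $\nabla\nu$, and $H=\sum\kappa_i$.

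### Schwarzschild space

For $n\ge2$ and $0\le Q<m$, consider the metric
$$g_{m,Q}=\Big(1+\frac m{|X|^{n-1}}+\frac{m^2-Q^2}{4|X|^{2n-2}}\Big)^{2/(n-1)}\delta$$
on the part of $\mathbb R^{n+1}$ outside the horizon. This is the Schwarzschild manifold if $Q=0$, and the Reissner–Nordström manifold otherwise.

**Brendle's theorem** [Br]. *Every closed connected embedded CMC hypersurface of this manifold is a sphere $|X|=\mathrm{const}$.*

This is the analogue of Alexandrov's theorem. The Hopf problem asks whether the same conclusion holds for immersed spheres, the main case being $n=2$. Alencar and Silva Neto [AS] proved that it does under an additional pointwise inequality on the surface. Uniqueness is also known for large stable spheres; see [CE] and its references. In homogeneous three-manifolds, immersed CMC spheres are determined by $H$ up to congruence [MMPR]. Ma [Ma] constructed spheres made of three bubbles, but only after altering the Schwarzschild metric at order $|X|^{-2}$.

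**Theorem A.** *For $n\ge2$ and $0\le Q<m$ there is $H_0>0$ with the following property. For every $H\in(0,H_0)$ and every $j\ge1$, there is a non-umbilic immersed $n$-sphere of constant mean curvature $H$ for $g_{m,Q}$. It lies in $\{|X|\ge n/(2H)\}$ and consists of $2j+1$ nearly round bubbles joined by $2j$ necks.*

In particular, for each such $H$ there are infinitely many non-congruent CMC spheres, and their areas are unbounded.

### Weingarten hypersurfaces

In $\mathbb R^3$, Hopf's theorem holds for every elliptic relation between the principal curvatures (Hopf, Chern, Hartman–Wintner, Gálvez–Mira [GM]). For $n\ge3$, Hsiang [Hs] and Hsiang–Teng–Yu [HTY] found non-round immersed spheres for the linear relation $H=\mathrm{const}$.

For nonlinear relations, the results known to me are rigidity theorems. They assume nonnegative sectional curvature [CY, EH] or embeddedness [Ro, Ko]. Recently F. Li [Li] treated immersed two-convex hypersurfaces of constant scalar curvature, in connection with Yau's problem on such hypersurfaces. You and Zhang [YZ] studied immersed hypersurfaces with nonnegative first Newton transformation.

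A *uniformly elliptic relation* is a permutation-invariant set $\mathcal W\subset\mathbb R^n$ of the form $\kappa_1=g(\kappa_2,\dots,\kappa_n)$, where $g$ is smooth on $\mathbb R^{n-1}$ and its partial derivatives lie between two negative constants. No convexity or homogeneity is assumed. If $0\in\mathcal W$ there is no closed solution, because every closed hypersurface has a point where all $\kappa_i$ have the same strict sign.

**Theorem B.** *Let $n\ge3$, and let $\mathcal W$ be a uniformly elliptic relation with $0\notin\mathcal W$. For all $p,q\ge2$ with $p+q=n+1$, there are $O(p)\times O(q)$-invariant immersed $n$-spheres in $\mathbb R^{n+1}$ with $\kappa\in\mathcal W$ and arbitrarily large diameter.*

Now let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive cone. A *curvature function* is a symmetric concave function $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$, homogeneous of degree one, with $f>0$ and $\partial_if>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$. This is the homogeneous case of the class in [CNS].

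**Theorem C.** *For $n\ge3$ the following are equivalent.*

1. *Every closed connected immersed hypersurface of $\mathbb R^{n+1}$ with $\kappa\in\Gamma$ and $f(\kappa)=1$ is a round sphere.*
2. *The same holds for immersed $n$-spheres.*
3. *$(1,0,\dots,0)\notin\Gamma$. Equivalently, no cylinder $S^1\times\mathbb R^{n-1}$ solves the equation.*

For example, Hopf's theorem holds for $f=\sigma_k(H-\kappa_1,\dots,H-\kappa_n)^{1/k}$ if and only if $k=n$.

### What is new, and the method

The new results are Theorems A and B, and hence the implication (2)⇒(3) that completes the classification in Theorem C. The implication (3)⇒(1) includes the case of constant scalar curvature. It concerns hypersurfaces in the class studied in [YZ]; I expect it to overlap with that work and claim no priority for it. It is proved in Section 5 to keep the paper self-contained.

Ma's idea [Ma] is to regard the profile equation as a perturbed Delaunay equation. The drift of the first integral decides where a neck pinches as the initial value varies, and a pinched neck closes the hypersurface smoothly. Ma works with graphs, whose necks have positive Delaunay parameter. We allow both signs, so that necks of nodoid type occur. For Theorem B we construct nonlinear Delaunay parameters whose drift has an exact sign. The symmetry group there is Hsiang's.

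## 2. Profile curves at the axis

We consider unit-speed curves $(x(s),y(s))$ in $y>0$, with normal $(\cos\theta,\sin\theta)$, that satisfy
$$x'=-\sin\theta,\qquad y'=\cos\theta,\qquad \theta'=\mathcal G(x,y,\theta,\beta),\qquad \beta=\frac{\sin\theta}{y}.\tag{1}$$
After rotation about the axis $y=0$, the principal curvatures are $\theta'$ along the profile and $\beta$ along the orbits.

Assume that $\mathcal G$ is smooth for $(x,y)$ near an open interval $J$ of the axis and for all $\theta,\beta$. Assume also that it is $2\pi$-periodic in $\theta$ and that $\mathcal G_\beta\le-\lambda<0$.

**Lemma 1.** (a) *If a solution tends to a point of $J$ in finite forward or backward time, then $\theta$ tends to a multiple of $\pi$, and $\beta$ and $\theta'$ tend to the same finite limit.*

(b) *For $a\in J$ there is a unique solution $\gamma_a$ with $(x,y,\theta)\to(a,0,0)$ as $s\downarrow0$. It depends continuously on $a$, up to $s=0$. Moreover $\beta(0)$ is the root $b$ of $\mathcal G(a,0,0,b)=b$.*

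*Proof.* (a) Write $\mathcal G=\mathcal G_0-k\beta$ with $|\mathcal G_0|\le C$ and $k\ge\lambda$. At a critical point of $y$ close to the axis, $y''\ge\lambda/y-C>0$. So there is at most one critical point near the end, and we may use $y$ as parameter.

The function $v=\sin\theta$ satisfies $dv/dy=\mathcal G_0-kv/y$. Hence $\frac d{dy}(y^\lambda|v|)\le Cy^\lambda$ almost everywhere, and $|v|\le Cy$. Thus $\beta$ is bounded and $\theta$ tends to a multiple $\theta_0$ of $\pi$.

Let $x_0=\lim x$, and let $b$ solve $\mathcal G(x_0,0,\theta_0,b)=b$. From $y\,d\beta/dy=\mathcal G-\beta$ we get $\frac d{dy}(y|\beta-b|)\le o(1)$. Therefore $\beta\to b$, and $\theta'\to b$.

(b) Take $\beta\in C[0,y_0]$ as the unknown, with $\theta=\arcsin(y\beta)$ and $x=a-\int_0^y\tan\theta$. Put $k=-\mathcal G_\beta(a,0,0,b)$ and write $\mathcal G=b-k(\beta-b)+\mathcal N[\beta]$. The equation becomes
$$\beta(y)=b+y^{-1-k}\int_0^y t^k\,\mathcal N[\beta](t)\,dt .$$
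On the ball $\|\beta-b\|\le\delta$, the map $\mathcal N$ has size $O(\delta^2+y_0)$ and Lipschitz constant $O(\delta+y_0)$. Choosing $\delta$ and then $y_0$ small gives a contraction, locally uniformly in $a$. By (a), any solution with the given limit lies in this ball when $y_0$ is small, which gives uniqueness. ∎

Near such an endpoint the curve is a graph $x=u(y)$. The quantities $u_y/y=-\beta/\cos\theta$ and $u_{yy}=-\theta'/\cos^3\theta$ have the same limit, so the rotated hypersurface is $C^2$ across the axis. In our applications it solves a smooth elliptic equation, so it is smooth there [GT, Lemma 17.16].

## 3. Proof of Theorem A

Rescale by $n/H$, so that the required mean curvature is $n$. Cut off the logarithm of the conformal factor inside $\{|X|<1/2\}$. We obtain a smooth radial metric $e^{2w}\delta$ on $\mathbb R^{n+1}$ that equals the rescaled metric on $\{|X|\ge1/2\}$ and satisfies
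$$|w|\le\varepsilon,\qquad |\nabla w|\le\varepsilon(1+|X|)^{-2}.$$
Here $\varepsilon\to0$ as $H\to0$.

Let $\partial_\nu$ be the Euclidean normal derivative. A hypersurface of revolution has mean curvature $n$ exactly when its profile solves (1) with
$$\theta'=n(e^w-\partial_\nu w)-(n-1)\beta.\tag{2}$$
This system is invariant under the reflection $(s,x,y,\theta)\mapsto(-s,-x,y,\pi-\theta)$.

Define the Delaunay parameter
$$\tau=y^{n-1}\sin\theta-e^wy^n.$$
Equation (2) gives
$$(y^{n-1}\sin\theta)'=n(e^w-\partial_\nu w)\,y^{n-1}y',\qquad \tau'=-ny^{n-1}y'\,\partial_\nu w-e^wy^nw'.\tag{3}$$

### 3.1 Chains of bubbles

Call a nondegenerate maximum of $y$ a *bulge*, and a nondegenerate minimum a *neck*.

**Lemma 2.** *There are $\tau_0,C>0$ such that the following holds for all small $\varepsilon$. Suppose $|\tau|\le\tau_0$ at some point of a maximal solution. Then $\tau$ varies by at most $C\varepsilon$ along the whole solution, and the solution is a succession of arcs, called bubbles, with these properties.*

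- *Each end of a bubble is a neck or a point of the axis.*
- *Inside a bubble, $y$ has exactly one critical point. It is a bulge, and $\sin\theta=1$ there.*
- *If the bulge has abscissa $\xi$, the bubble lies within $0.01$ of the unit semicircle centred at $(\xi,0)$. It starts within $0.01$ of $(\xi+1,0)$ and ends within $0.01$ of $(\xi-1,0)$.*

*At a neck, $\tau$ has the sign of $\sin\theta=\pm1$, and $\theta'\ne\beta$.*

*Proof.* Fix a small $\delta>0$, and let $o(1)$ refer to $\tau_0,\varepsilon\to0$. Work first on an interval where $|\tau|\le2\tau_0$. There $\sin\theta=e^wy+\tau y^{1-n}$, so $y\le1+o(1)$.

Where $y\ge\delta$ we have $\sin\theta=y+o(1)$ and, by (2), $\theta'=1+o(1)$. So each excursion into $\{y\ge\delta\}$ is $C^2$-close to an arc of a unit circle centred on the axis, traversed from right to left.

Where $y\le\delta$ we have
$$(y^2/2)''=\cos^2\theta+(n-1)\sin^2\theta-ny\sin\theta\,(e^w-\partial_\nu w)\ge\tfrac12,\qquad |(y^2/2)'|\le\delta .$$
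So each visit to $\{y\le\delta\}$ has length at most $4\delta$. A complete visit either has an end on the axis and no critical point of $y$, or contains exactly one critical point, a neck.

It follows that $\int(1+|X|)^{-2}ds$ is bounded independently of the interval. By (3), $\tau$ varies on the interval by at most $C\varepsilon$. If $C\varepsilon<\tau_0$, the bound $|\tau|\le2\tau_0$ therefore persists along the whole solution.

The assertions about necks follow from $y\le\delta$, the definition of $\tau$, and (2). ∎

Lemma 2 applies to every $\gamma_a$, and $|\tau|\le C\varepsilon$ along $\gamma_a$. By nondegeneracy, if a solution reaches a given neck or bulge, then so do nearby solutions, and the position of that neck or bulge varies continuously.

### 3.2 Outlying necks do not pinch

**Lemma 3.** *Every bulge of $\gamma_a$ with abscissa at least $1.7$ is followed by a neck.*

*Proof.* Fix $h>0$ small compared with $\tau_0$, and take $\varepsilon$ small compared with $h$. Each point $P=(\xi,y)$ with $|y-1|\le h$, together with $\theta=\pi/2$, is a bulge of a solution to which Lemma 2 applies. All bulges of the curves $\gamma_a$ are of this form.

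Let $\chi_-(P)$ and $\chi_+(P)$ be the signs of $\tau$ at the start and at the end of the bubble through $P$. The value is $\pm1$ at a neck and $0$ on the axis. The sets $\{\chi_\pm=1\}$ and $\{\chi_\pm=-1\}$ are open. Since $\tau(P)=y^{n-1}(1-e^wy)$ and $\tau$ varies by at most $C\varepsilon$,
$$\chi_-=\chi_+=1\ \text{ if } y=1-h,\qquad \chi_-=\chi_+=-1\ \text{ if } y=1+h.\tag{4}$$

*The two signs cannot both vanish when $\xi\ge1.6$.* Otherwise, by Lemma 1, the bubble generates a smooth closed CMC hypersurface in $\{x>1/2\}$. By (3), $y^{n-1}\sin\theta$ increases from $0$ up to the bulge and then decreases to $0$. So $x'<0$, and the hypersurface is embedded. This contradicts Brendle's theorem.

Consequently $\chi_+$ is nonzero at the first bulge of $\gamma_a$ for all $a\ge2.65$. By connectedness it equals a constant $\iota\in\{\pm1\}$ there. The uniqueness in Lemma 1 now gives, for $\xi\ge1.7$,
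$$\chi_-=0\ \Longrightarrow\ \chi_+=\iota.\tag{5}$$
The solutions that end at $(a,0)$ are the reflections of the $\gamma_{-a}$. The same argument for these solutions, with $a\ge0.65$, gives a constant $\iota'\in\{\pm1\}$ such that, for $\xi\ge1.7$,
$$\chi_+=0\ \Longrightarrow\ \chi_-=\iota'.\tag{6}$$

Fix $\xi\ge1.7$ and consider the segment $|y-1|\le h$. Start from the endpoint at which both signs equal $-\iota$, and go to the first point at which this fails. There one sign is $0$ and the other is $-\iota$. By (5), the vanishing sign is $\chi_+$. Hence $\iota'=-\iota$.

The subset of the segment on which $(\chi_-,\chi_+)=(\iota,-\iota)$ is open. It is also closed, because the other possible values at a limit point are $(0,-\iota)$, $(\iota,0)$ and $(0,0)$, and (5) and (6) exclude them. By (4) this subset is empty. Together with (5) and (6), this shows that for $\xi\ge1.7$,
$$\chi_-\in\{0,\iota\}\ \Longrightarrow\ \chi_+=\iota .$$
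The lemma follows by induction along the bubbles of $\gamma_a$. ∎

### 3.3 Closing the chain

Let $\xi_i(a)$ be the abscissa of the $i$-th bulge of $\gamma_a$, when it exists. By Lemma 2,
$$|\xi_1-(a-1)|\le0.01,\qquad |\xi_{i+1}-\xi_i+2|\le0.02.$$
By Lemma 3, if $\xi_i(a)\ge1.7$, then $\xi_{i+1}$ is defined and continuous near $a$.

Fix $j\ge1$. For large $a$, $\xi_j(a)$ exists and exceeds $1.7$. Let $(a_*,\infty)$ be the maximal interval on which this holds; $a_*$ is finite because $\xi_j(a)\le a$. By induction on $i\le j$, $\xi_i(a_*)$ exists and is at least $1.7$. Maximality then gives $\xi_j(a_*)=1.7$.

Thus $\xi_{j+1}$ is continuous on $[a_*,\infty)$, is negative at $a_*$, and tends to $+\infty$. Choose $a$ with $\xi_{j+1}(a)=0$.

At this bulge $x=0$ and $\theta\equiv\pi/2\pmod{2\pi}$. So $\gamma_a$ is symmetric under the reflection, and it ends at $(-a,0)$ after exactly $2j+1$ bubbles. By Lemma 1 it generates a smooth immersed sphere, which is not umbilic at its necks. By Lemma 2 it lies in $\{|X|>1/2\}$, where the metric was not modified. The smallness required of $\varepsilon$ does not depend on $j$. Scaling back proves Theorem A. ∎

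## 4. Proof of Theorem B

Reversing the normal if necessary, assume $g(0)>0$. The relation can be written as $W(\kappa)=0$, where $W(\kappa)$ is the unique $t$ with $\kappa-t(1,\dots,1)\in\mathcal W$. The function $W$ is smooth and symmetric with $\partial_iW>0$, so it defines a smooth elliptic equation for graphs.

A curve in the quadrant $x,y>0$ generates the hypersurface $\{(x\omega,y\eta):\omega\in S^{p-1},\ \eta\in S^{q-1}\}$. Its principal curvatures are $\theta'$, together with
$$\alpha=\frac{\cos\theta}x\quad(p-1\text{ times}),\qquad \beta=\frac{\sin\theta}y\quad(q-1\text{ times}).$$
The relation becomes (1) with
$$\theta'=G(\alpha,\beta),\qquad G(0,0)>0,\qquad -\Lambda\le G_\alpha,\,G_\beta\le-\lambda<0.$$
Lemma 1 applies along the positive $x$-axis. After the substitution $(s,x,y,\theta)\mapsto(-s,y,x,\pi/2-\theta)$, it also applies along the positive $y$-axis.

### 4.1 Two monotone Delaunay parameters

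Define $c,d>0$ by $G(c,0)=c$ and $G(0,d)=d$. For $x>0$ and $u\in\mathbb R$, let $U$ solve
$$\frac{dU}{dr}=G(U/r,0),\qquad U(x)=u.$$
It exists for all $r>0$ because $G$ is Lipschitz. Set $T(x,u)=U(1)-c$. Then
$$T_u>0,\qquad T_x+G(u/x,0)\,T_u=0.$$
Since $U=cr$ is a solution, $T$ has the sign of $u-cx$.

Define $S(y,v)=V(1)-d$ in the same way from $dV/dr=G(0,V/r)$, $V(y)=v$. The difference $D=V-dr$ satisfies $dD/dr=-kD/r$ with $k\ge\lambda$. Hence
$$|S(y,v)|\le(1+d)\,y^\lambda\qquad\text{for } y\le1,\ |v|\le1.\tag{7}$$

Along a profile curve put $\tau=T(x,\cos\theta)$ and $\sigma=S(y,\sin\theta)$. These have the signs of $\alpha-c$ and $\beta-d$ respectively. Differentiating,
$$\begin{aligned}\tau'&=T_u\sin\theta\,\big(G(\alpha,0)-G(\alpha,\beta)\big)\ \ge\ \lambda T_u\frac{\sin^2\theta}y,\\ \sigma'&=S_v\cos\theta\,\big(G(\alpha,\beta)-G(0,\beta)\big)\ \le\ 0.\end{aligned}\tag{8}$$

Let $a>1/c$, so that $\tau<0$ at the start of $\gamma_a$. Let $(0,L)$, with $L=L(a)$, be the maximal interval on which $\gamma_a$ lies in the open quadrant and $\tau<0$. Three facts hold on this interval.

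**(i) $\alpha<c$ and $\beta<d$.** The first inequality says that $\tau<0$. For the second, $b=\beta(0)$ satisfies $b=G(1/a,b)<G(0,b)$, so $b<d$. Thus $\sigma$ is negative for small $s>0$, and it stays negative by (8).

**(ii) For each $s_1>0$, $y$ has a positive lower bound on $[s_1,L)$.** This follows from $\sigma\le\sigma(s_1)<0$ and (7).

**(iii) $x\le a$.** For $x\ge a$ we have $T_x(x,1)=-T_uG(1/x,0)<0$. So $x>a$ would give $\tau\le T(x,1)<T(a,1)=\tau(0)$, contrary to (8).

### 4.2 The interval is finite

**Lemma 4.** $L<\infty$.

*Proof.* Suppose $L=\infty$. By (ii), $y\ge y_1>0$ for $s\ge1$. We first find $\ell\ge1$ and $\eta>0$ such that $x$ oscillates by at least $2\eta$ on every interval $I\subset[1,\infty)$ of length $\ell$.

Choose $\delta\in(0,1/2]$ with $G(c,\delta/y_1)\ge c/2$. Call the components of $\{\theta\in\mathbb R:|\sin\theta|\le\delta\}$ *bands*. By (i), $\theta'\ge c/2$ in each band. So $\theta$ crosses each band at most once, upwards, in time at most $2\pi/(3c)$. Put $\ell=3+4\pi/(3c)$.

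If $\theta$ meets at most two bands during $I$, then $|x'|\ge\delta$ on a subinterval of length one. So $x$ changes by at least $\delta$.

Otherwise $\theta$ crosses an interval $[2\pi i+\pi/6,\,2\pi i+\pi/2]$ during $I$. There $\alpha\ge0$, so $\theta'\le K:=G(0,-1/y_1)$, while $x'\le-1/2$. So $x$ changes by at least $\pi/(6K)$. This proves the oscillation bound.

It follows that $\int_{I\cap\{x\ge\eta\}}|\sin\theta|\,ds\ge\eta$. By Cauchy–Schwarz,
$$\int_{I\cap\{x\ge\eta\}}\sin^2\theta\,ds\ge\eta^2/\ell .$$
Now $T_u$ has a positive lower bound on $[\eta,a]\times[-1,1]$, and $y(s)\le s$. By (iii) and (8), $\tau$ increases on $[i\ell,(i+1)\ell]$ by at least $c_1/(i+1)$, where $c_1>0$ does not depend on $i\ge1$. The harmonic series diverges, which contradicts $\tau<0$. ∎

### 4.3 Shooting

As $s\to L$, the point $(x,y)$ converges, and $y(L)>0$ by (ii). Call $a$ *closing* if $x(L)=0$. In that case, by Lemma 1, $\gamma_a$ generates a smooth immersion of
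$$(S^{p-1}\times D^q)\cup(D^p\times S^{q-1})=S^n$$
with $\kappa\in\mathcal W$ and diameter at least $2a$. It remains to show that the closing values are unbounded.

Suppose $a$ is not closing. Then the solution continues past $L$, and $\tau(L)=0$. Hence $\cos\theta(L)=c\,x(L)>0$, so there is a unique integer $N(a)$ with
$$|\theta(L)-2\pi N(a)|<\pi/2.$$

If $\sin\theta(L)=0$, then $\theta'(L)=G(c,0)>0$. So in all cases (8) shows that $\tau$ changes sign strictly at $L$. By continuous dependence and the monotonicity of $\tau$, nearby values of $a$ are also non-closing, and $L$ is continuous near $a$. Thus $N$ is locally constant on the set of non-closing values.

Now let $a$ be non-closing and so large that $a/2>1/c$ and $G(2/a,d)\ge d/2$. Since $x(L)\le1/c$, we have $L>a/2$. On $(0,a/2]$ we have $\alpha\le2/a$ and $\beta<d$, so $\theta(a/2)\ge da/4$. Afterwards $\theta$ cannot cross a multiple of $\pi$ downwards, because $\theta'=G(\alpha,0)>0$ there. Hence
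$$\theta(L)\ge da/4-\pi .$$

So $N(a)\to\infty$ as $a\to\infty$ through non-closing values. A locally constant function on a half-line is constant, so the non-closing values contain no half-line. This proves Theorem B. ∎

## 5. Proof of Theorem C

The implication (1)⇒(2) is trivial. Write $e_i$ for the coordinate vectors and $\mathbf 1=(1,\dots,1)$. The cone $\Gamma$ is preserved by adding vectors with nonnegative entries, and $0\notin\Gamma$. Averaging over permutations therefore shows that $\sum\kappa_i>0$ on $\Gamma$.

**(2)⇒(3).** Suppose $e_1\in\Gamma$. For any $\kappa'\in\mathbb R^{n-1}$, the point $(\mu,\kappa')$ lies outside $\Gamma$ for very negative $\mu$. It lies in $\Gamma$ for large $\mu$, and $f(\mu,\kappa')\to\infty$. Hence $\{f=1\}$ is a smooth graph over all of $\mathbb R^{n-1}$.

Choose $\epsilon>0$ with $e_i-\epsilon\mathbf 1\in\Gamma$. Concavity and homogeneity give the standard bound
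$$0<f(e_i-\epsilon\mathbf 1)\le\partial_if(\kappa)-\epsilon\sum_j\partial_jf(\kappa).$$
So the relation is uniformly elliptic, and Theorem B shows that (2) fails.

**(3)⇒(1).** Suppose some $\kappa\in\Gamma$ had $\kappa_2+\dots+\kappa_n\le0$. Then $\kappa_1>0$, and averaging the last $n-1$ entries and raising them to $0$ would give $e_1\in\Gamma$. So under (3), the second fundamental form has positive trace on every $(n-1)$-dimensional tangent subspace.

We show that such a hypersurface bounds an immersed domain, and then use reflection. The idea of sweeping by hyperplanes comes from Gromov [Gr, §½].

### 5.1 Filling

**Proposition 5.** *Let $F:M^n\to\mathbb R^{n+1}$ be a closed immersed hypersurface whose second fundamental form has positive trace on all $(n-1)$-planes. Then $F$ extends to an immersion of a compact $(n+1)$-manifold $\Omega$ with $\partial\Omega=M$ and with $\nu$ pointing outward.*

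*Proof.* Choose a height function $z$ that is Morse on $M$. A *filling* over an open set $O\subset\mathbb R^{n+1}$ is an $(n+1)$-manifold with boundary $F^{-1}(O)$, together with a proper immersion $\Phi$ into $O$ that extends $F$ and has $\nu$ outward. Isomorphisms of fillings commute with $\Phi$ and fix the boundary.

Over a small ball $B$ centred at a point $o$, the hypersurface consists of embedded sheets $\{\phi_i=0\}$, one for each point of $F^{-1}(o)$. We take $\nabla\phi_i=\nu$ on the sheet and put $I_i=\{\phi_i\le0\}\subset B$. A *standard* filling over $B$ is the disjoint union of the $I_i$ and finitely many copies of $B$. By properness, any filling defined near $o$ is standard over all sufficiently small such balls.

We will extend a filling over $\{z<t\}$ across the plane $P=\{z=t\}$. For $o\in P$, put $B^-=B\cap\{z<t\}$ and $O_i=B^-\setminus I_i$.

*Step 1. For small $B$, the sets $O_i$ are nonempty and connected, and any two of them meet. Each sheet has at most two components in $B^-$.*

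If $d\phi_i$ and $d\phi_j$ at $o$ are independent on $P$, some direction in $P$ increases both functions. Otherwise they vanish on a common $(n-1)$-plane in $P$, on which both Hessians have positive trace. In an orthonormal basis diagonalizing the first Hessian, that Hessian is positive on all the vectors $(\pm1,\dots,\pm1)$. By averaging, the second is positive on one of them. In either case $\phi_i$ and $\phi_j$ are both positive at points of $P$ arbitrarily near $o$. Hence $O_i\cap O_j\neq\emptyset$, including when $i=j$.

For connectedness we use the fact that small sublevel sets at a nondegenerate minimum are convex in any given chart. If the sheet is transverse to $P$, take $\phi_i$ and $z$ as two of the coordinates. Then $O_i$ and the part of the sheet in $B^-$ are convex.

Otherwise put $o=0$, let $r$ be the radius of $B$, and write the sheet as a graph $z=h(u)$. In a Morse chart, the intersection of $\{h<0\}$ with a convex neighbourhood of $0$ has at most two components, and it is connected if the index is at least two. This gives the assertion about the sheet. For $O_i$ there are two cases.

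- If $\nu$ points up, the index is at least two, because at least two principal curvatures are positive. The set $O_i=\{h<z<0\}\cap B$ projects onto $\{h<0,\ |u|<r\}$ with intervals as fibres, so it is connected.
- If $\nu$ points down, then $O_i=\{z<\min(h,0)\}\cap B$. This is star-shaped about $(0,-r/2)$, because $h$ has small Lipschitz constant.

*Step 2. Every filling over $B^-$ is the restriction of a standard filling.*

Let $U$ be a component of the filling, with boundary components $\Sigma_1,\dots,\Sigma_l$. Each $\Sigma_k$ embeds properly in the convex set $B^-$ and separates it into two parts. Let $V_k$ be the open part into which $\nu$ points.

Attach a copy of $V_k\cup\Sigma_k$ to $U$ along $\Sigma_k$, for each $k$. The result is a connected manifold without boundary, with a proper local homeomorphism to $B^-$. This map is a covering, hence a homeomorphism. So the $V_k$ are disjoint, and $U$ maps bijectively onto the complement of their union.

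If $\Sigma_k$ lies in the $i$-th sheet, then $O_i\subset V_k$, since $O_i$ is connected. By Step 1, $l\le1$. If $l=0$, then $U$ is a copy of $B^-$; by properness there are finitely many of these. If $l=1$, the image of $U$ is open and closed in $I_i\cap B^-$, so it is a component of that set. Every component of $I_i\cap B^-$ meets the sheet, so each occurs exactly once.

*Step 3. Patching.*

An isomorphism between the parts below $P$ of two standard fillings is the identity on each $I_i\cap B^-$ and permutes the copies of $B^-$. It therefore extends uniquely over $B$. So an isomorphism given below $P$ between any two fillings defined near $o$ extends to a neighbourhood of $o$, and the germ of the extension is unique.

Let $\Omega$ be a filling over $\{z<t\}$ that is empty at very negative heights. Let $K$ be a closed ball containing $F(M)$. Over the connected set $\{z<t\}\setminus K$ the map $\Phi$ is a covering, so $\Omega$ is empty there.

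Cover $P$ by the complement of $K$, carrying the empty filling, and by finitely many balls carrying the extensions from Step 2. Shrink this cover slightly, so that the overlaps have compact closure in the original overlaps. Below $P$, the identifications with $\Omega$ give transition isomorphisms. By compactness and the uniqueness of germs, these extend over the smaller overlaps up to some height $t+\epsilon$, and they satisfy the cocycle condition there.

For small $\epsilon$, gluing gives a filling over $\{z<t+\epsilon\}$ that extends $\Omega$. It is Hausdorff and $\Phi$ is proper, since both properties are local over the base.

Finally, start with the empty filling over a half-space below $F(M)$. Increasing unions of fillings are fillings. By Zorn's lemma there is a maximal extension over a set $\{z<t\}$, and we have just shown that $t=\infty$. This filling lies over $K$, so it is compact. ∎

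### 5.2 Reflection

We apply Alexandrov's argument [Al] inside $\Omega$, using the Alexandrov function of [KKS]. The symmetric matrices with eigenvalues in $\Gamma$ form an open convex set. So near a point where two solutions of $f(\kappa)=1$ are tangent with the same normal, the difference of their graphs solves a linear elliptic equation. The strong maximum principle and the boundary point lemma therefore apply.

Fix a unit vector $e$, let $z$ be the corresponding height, and put $M^+=\{\nu\cdot e>0\}$. For $x\in M^+$, let $\ell(x)>0$ be the first time at which the ray in $\Omega$ from $x$ in direction $-e$ returns to $\partial\Omega$. The function $\ell$ is lower semicontinuous.

Set $\psi=z-\ell/2$ on $M^+$ and $\psi=z$ elsewhere on $M$. Then $\psi$ is upper semicontinuous, so it attains its maximum $t$ at some point $x_0$.

If $z(x)>t$, then $x\in M^+$ and $\ell(x)\ge2(z(x)-t)$. Let $R(x)\in\Omega$ be the point of the ray at time $2(z(x)-t)$, and put $R(x)=x$ if $z(x)=t$. The map $R$ is continuous and lifts the reflection in $\{z=t\}$. Define
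$$Z=\{x\in M:\ z(x)>t,\ R(x)\in\partial\Omega\}.$$

The set $Z$ is closed in $\{z>t\}$. If $x\in Z$, the reflected hypersurface touches $\partial\Omega$ from inside at $R(x)$. The two normals agree, because the reflected normal has negative $e$-component and $\nu(R(x))\cdot e\le0$. By the maximum principle, $Z$ is open.

We claim that $Z\ne\emptyset$. If $x_0\in M^+$, then $x_0\in Z$. Otherwise $z(x_0)=t$. If $\nu(x_0)\cdot e<0$, the upward ray from $x_0$ first meets $\partial\Omega$ at a point $x_1$ with $\ell(x_1)=z(x_1)-t>0$, which is impossible. So $\nu(x_0)\cdot e=0$, and the boundary point lemma at $x_0$ gives $Z\ne\emptyset$.

At a boundary point of $Z$ in $M$ we have $z=t$, and $\ell\to0$ along $Z$. By lower semicontinuity of $\ell$, $\nu\cdot e=0$ there. So $Z$ contains an upper half-neighbourhood of that point, and $R$ maps it onto a lower half-neighbourhood. Thus $\overline Z\cup R(\overline Z)$ is open and closed in $M$, and $F(M)$ is symmetric about $\{z=t\}$.

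So $F(M)$ has a plane of symmetry in every direction, and all these planes contain its circumcentre. Hence $F(M)$ is a round sphere. The map $F$ is a covering of this sphere, and therefore an embedding. This proves Theorem C. ∎
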